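\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\PPone}{\#\mathrm{P}_1}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\Lay}{\mathsf{Lay}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\title{Automorphisms, Congruences, and the Complexity of\\
Counting Partial Orders and $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

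\begin{document}
\maketitle

\begin{abstract}
We show that several classical problems of labeled enumeration are complete,
under polynomial-time Turing reductions, for the unary counting class $\PPone$.
Given $n$ and $m$ in unary, it is $\PPone$-complete to count the partial
orders, the preorders (equivalently, the topologies), or the transitive
relations on $n$ points with exactly $m$ related pairs. For every fixed
non-bipartite graph $H$, it is $\PPone$-complete to count the $H$-free graphs
with $n$ vertices and $m$ edges. This includes triangle-free graphs.

We also prove that symmetric weighted model counting, with the weights given as
input, is $\PPone$-hard for four sentences that Beame, Van den Broeck, Gribkoff
and Suciu listed as open in 2015: transitivity, the untyped triangle, homophily,
and the simplified extension axiom.

The proofs count structures with prescribed automorphisms. Modulo a prime $p$,
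orbits of different $p$-power sizes behave as vertex colors, and the base-$p$
digits of $m$ give the number of pairs between every two colors. These numbers
suffice to force two commuting permutations that carry a computation. Surplus
components are then removed by an exact inversion.
\end{abstract}

\section{Introduction}\label{sec:intro}

How many partial orders on $n$ labeled points have exactly $m$ comparable pairs?
How many graphs with $n$ labeled vertices and $m$ edges contain no triangle?
Much is known about these numbers asymptotically. Almost all partial orders have
three layers \citep{kr1975}, almost all triangle-free graphs are bipartite
\citep{ekr1976}, and both facts have refinements for prescribed $m$
\citep{pst2001,opt2003}. Exact tables for partial orders, by contrast, stop at
small $n$ and require extensive computation \citep{erne1991,brinkmann2002}.
Neither question has a known answer in the sense of \citet{wilf1982}, that is,
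an algorithm whose running time is polynomial in $n$.

The natural setting for a negative answer is the class $\PPone$ of counting
problems with unary input \citep{valiant1979}. An input consisting of one or two
integers leaves no room for gadgets. Completeness proofs therefore usually put a
machine into the definition of the objects being counted. In this way
\citet{beame2015} obtained a three-variable sentence whose models are
$\PPone$-hard to count, and \citet{kuzelka2026} obtained a one-variable sentence
with two unary functions. Such sentences are long, and their hardness says
nothing about any given short one.

For this reason \citet{beame2015} ended their paper with a table of short
sentences whose complexity they left open. Four of its entries use a relation
symbol more than once:
\begin{align*}
\varphi_{\mathrm{trans}}&:=\forall x\forall y\forall z\,
 \bigl(E(x,y)\wedge E(y,z)\Rightarrow E(x,z)\bigr),\\
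\varphi_{\mathrm{tri}}&:=\exists x\exists y\exists z\,
 \bigl(R(x,y)\wedge R(y,z)\wedge R(z,x)\bigr),\\
\varphi_{\mathrm{hom}}&:=\forall x\forall y\forall z\,
 \bigl(R(x,y)\wedge S(x,z)\Rightarrow R(z,y)\bigr),\\
\varphi_{\mathrm{ext}}&:=\forall x_1\forall x_2\forall x_3\,
 \Bigl(\bigwedge_{i<j}x_i\neq x_j\Rightarrow
 \exists y\,\bigwedge_{i}E(x_i,y)\Bigr).
\end{align*}
They are called transitivity, the untyped triangle, homophily, and the
simplified extension axiom. To our knowledge no hardness result was known for
any of them.

We prove that both opening questions are $\PPone$-complete. The result for
partial orders extends to preorders and transitive relations
(Theorem~\ref{thm:orders}). The result for triangles extends to every finite
family of forbidden non-bipartite subgraphs (Theorem~\ref{thm:subgraphs}).
Weighted model counting is $\PPone$-hard for each of the four sentences
(Theorem~\ref{thm:sentences}). In particular, none of these problems has a
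polynomial-time algorithm unless $\mathrm{EXP}=\mathrm{NEXP}$.

Our approach resembles one idea of \citet{kuzelka2026} and uses another. The first is
\emph{automorphism marking}: one counting problem is converted into another by
counting structures together with automorphisms. That paper sums over all
automorphisms and obtains the unlabeled count. We prescribe a group of
automorphisms of $p$-power order, which changes the labeled count only by a
multiple of $p$. The group cuts the domain into blocks. A block of size $p^e$
acts as a single point of ``color'' $e$, and one relation between points of
colors $e$ and $e'$ accounts for $p^{e+e'}$ related pairs. The single number $m$
thus holds a separate counter for every pair of colors. The main work is to
eliminate relations inside the blocks, which disturb these counters.

The second idea is to let unary permutations carry a computation, to tolerate
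the extra components that local conditions cannot exclude, and to remove them
afterwards by inverting the labeled set construction. With colors and counters
available, transitivity or a forbidden subgraph can force two permutations to
commute. We then isolate one toroidal component by this inversion.

The parameter $m$ is essential to the method. We do not prove hardness of the
total number of partial orders or triangle-free graphs on $n$ points.
Likewise, we settle the four entries for weighted counting with the weights as
input, and their unweighted versions remain open.

Section~\ref{sec:background} sets up the counting problems and the block
construction. Section~\ref{sec:sorted} identifies one hard colored problem.
Sections~\ref{sec:orders}, \ref{sec:subgraphs} and~\ref{sec:sentences} reduce it
to orders, to forbidden subgraphs, and to the four sentences.
Sections~\ref{sec:discussion} and~\ref{sec:related} discuss limitations and
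earlier work. Section~\ref{sec:proofs} contains the deferred proofs.

\section{Background}\label{sec:background}

\subsection{Counting by Size and Number of Pairs}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. We write $|G|$ for the
number of edges of a graph $G$, or the number of ordered pairs in a binary
relation $G$. All classes are closed under isomorphism.

\begin{definition}[Counting problem]
For a class $\cC$ of graphs or of binary relations, let
\[
Z_\cC(n;w)=\sum_{G\in\cC\text{ on }[n]}w^{|G|}.
\]
The \emph{counting problem} for $\cC$ asks for the coefficient of $w^m$ in
$Z_\cC(n;w)$, given $n$ and $m$ in unary.
\end{definition}

For structures with two relations we use one variable for each. An oracle for
the counting problem supplies the whole polynomial in time polynomial in $n$.

In \emph{symmetric weighted model counting}, each relation symbol has one
rational weight for its true ground atoms and one for its false ground atoms.
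The task is to sum, over the models of a fixed sentence on $[n]$, the product of
the weights of all atoms. We take $1^n$ and the weights as the input. By
evaluation and interpolation, this task is polynomial-time equivalent to the
counting problem for the class of models.

\subsection{Unary Counting Complexity}

A function belongs to $\PPone$ if it gives the number of accepting branches of a
polynomial-time nondeterministic machine on unary input. Tuples of integers are
encoded by a pairing function. The counting problem for $\cC$ is in $\PPone$
whenever membership in $\cC$ is decidable in polynomial time, as it is for all
our classes. Hardness always refers to polynomial-time Turing reductions.

\begin{proposition}\label{prop:machine}
There is a polynomial-time nondeterministic one-tape machine $M$ whose number
$\acc(n)$ of accepting branches on input $1^n$ is $\PPone$-hard.
\end{proposition}

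\citet[Lemma~3.8]{beame2015} give a linear-time multi-tape machine with this
property. The usual one-tape simulation keeps its branches in bijection.

\subsection{Sorted Classes and Colors}

A \emph{sorted class} $\cS$ is a class of finite structures with a fixed list of
sorts and, for certain pairs of distinct sorts, one binary relation between
them. A \emph{refinement} divides every sort into a fixed number of
\emph{colors}, numbered $1,\dots,r$ in all. Given
$\mathbf n=(n_1,\dots,n_r)$, fix disjoint sets $V_i$ with $|V_i|=n_i$, and let
each sort be the union of its colors. Put
\[
Z_\cS(\mathbf n;\mathbf y)=\sum_{S\in\cS}\ \prod_{i<j}y_{ij}^{m_{ij}(S)},
\]
where $S$ ranges over the structures on these sets and $m_{ij}(S)$ is the number
of related pairs between $V_i$ and $V_j$.

\begin{definition}[Accessibility]
The class $\cS$ is \emph{accessible} from an oracle if, for every fixed
refinement, $Z_\cS(\mathbf n;\mathbf y)$ can be computed with that oracle in
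time polynomial in $n_1+\dots+n_r$.
\end{definition}

\subsection{Automorphisms and Congruences}\label{sec:blocks}

\begin{proposition}\label{prop:fixed}
Let a finite $p$-group act on a finite set of structures, preserving the size of
each relation. Then the generating polynomial of the set is congruent modulo $p$
to that of the fixed structures.
\end{proposition}

\begin{proof}
The weight is constant on each orbit, and $p$ divides the size of every orbit
with more than one element.
\end{proof}

Fix constants $r$ and $L>3^r$. Let $V=V_1\cup\dots\cup V_r$ be a colored set with
$n\geq1$ elements, and let $p>\max(n^2,3)$ be a prime. Put
\[
q_i=p^{L+3^i}\qquad(1\leq i\leq r).
\]
Replace each element of $V_i$ by a \emph{block}, a copy of $\ZZ/q_i$. Let $X$ be
the union of the blocks. Its size is polynomial in $n$ and $p$. Let $P$ be the
$p$-group that rotates the blocks independently. We use two facts.
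\begin{enumerate}[label=(B\arabic*)]
\item A $P$-invariant relation on $X$ is a circulant on each block. From one
block to a different block it contains either all pairs or none. It therefore
has a \emph{quotient} relation on $V$.
\item The numbers $q_i$ and $q_iq_j$, for $i\leq j$, are distinct powers of $p$.
Hence $\sum_i a_iq_i+\sum_{i\leq j}m_{ij}q_iq_j$ determines all $a_i$ and
$m_{ij}$, provided they lie between $0$ and $n^2$.
\end{enumerate}

Every count on $V$ that we compute modulo $p$ is at most $4^{n^2}$, and our
procedures work for all primes above a threshold polynomial in $n$. The first
$2n^2+1$ such primes are polynomially bounded. By the Chinese remainder theorem,
it is therefore enough to compute these counts modulo $p$.

\section{A Hard Sorted Class}\label{sec:sorted}

For $\ell\geq3$, let $\Cyc_\ell$ have sorts $U_1,\dots,U_\ell$ and a relation
between $U_j$ and $U_{j+1}$ for each $j$, with indices modulo $\ell$. A
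\emph{closed tuple} is an element of $U_1\times\dots\times U_\ell$ in which all
cyclically consecutive entries are related. The class $\Cyc_\ell$ consists of
the structures with no closed tuple.

Complementing one relation of $\Cyc_3$ gives the \emph{layered class} $\Lay$. It
has sorts $A,B,C$ and relations $R\subseteq A\times B$,
$S\subseteq B\times C$, $T\subseteq A\times C$, subject to
\[
R(a,b)\wedge S(b,c)\Rightarrow T(a,c).
\]

\begin{lemma}[Closure]\label{lem:closure}
Each of the following operations preserves accessibility:
\begin{enumerate}[label=(\alph*)]
\item splitting a sort into two, and its relations accordingly;
\item requiring a relation to be empty, or to be complete, and dropping it;
\item replacing a relation by its complement;
\item requiring a relation to be a bijection between its two sorts;
\item identifying two sorts along a relation that is always a bijection, when no
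third sort has a relation to both.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), a refinement of the new class is a refinement of the old one. Operation
(b) extracts coefficients, and (c) replaces $m_{ij}$ by $n_in_j-m_{ij}$.

For (d), let $R$ be the relation and $U,U'$ its sorts. The answer is zero unless
$|U|=|U'|$. Divide each color $i$ of $U$ and $U'$ into a marked color of size
$k_i$ and an unmarked color of size $n_i-k_i$. Keep the terms in which no pair of
$R$ meets a marked color, and give both halves of a color the original
variables. Multiply by $\prod_i(-1)^{k_i}\binom{n_i}{k_i}$ and sum over all
$k_i$. By inclusion--exclusion, the structures that remain are those in which
$R$ meets every element of $U\cup U'$. Among these, $R$ is a bijection exactly
when $|R|=|U|$, and this can be read from the exponents.

For (e), give both sorts the colors of the identified sort. Keep the terms in
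which the bijection preserves colors, set its variables to $1$, and divide by
the number $\prod_i n_i!$ of color-preserving bijections.
\end{proof}

\begin{theorem}[Sorted hardness]\label{thm:sorted}
If $\Lay$, or $\Cyc_\ell$ for some $\ell\geq3$, is accessible from an oracle,
then that oracle is $\PPone$-hard.
\end{theorem}

The proof is in Section~\ref{sec:proofsorted}. When all relations are
bijections, the condition defining $\Lay$ says that a diagram commutes. We take
the diagram to be a subdivided torus. Its solutions are pairs of commuting
permutations, and the colors impose tiling rules on them.

\section{Orders and Transitive Relations}\label{sec:orders}

\begin{theorem}[Orders]\label{thm:orders}
The counting problem is $\PPone$-complete for each of the following classes:
partial orders, preorders, and transitive relations.
\end{theorem}

Partial orders are reflexive here, so an order on $[n]$ with $m$ comparable
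pairs of distinct points has size $n+m$. Preorders on $[n]$ correspond to
topologies on $[n]$, with $(x,y)$ related when $x$ lies in the closure of
$\{y\}$. A small example shows the mechanism.

\begin{example}
Counted by comparable pairs, the $219$ partial orders on four points give
\[
1+12w+36w^2+56w^3+54w^4+36w^5+24w^6\equiv1+2w^3\pmod 3.
\]
The right-hand side counts the orders fixed by a $3$-cycle. The cycle is an
antichain and acts as one point. So $1+2w^3$ is the polynomial $1+2y$ of the
orders on two points, with $y=w^3$ recording the product of the two block sizes.
\end{example}

\subsection{Recovering the Colors}

Use the blocks of Section~\ref{sec:blocks}. In a $P$-invariant relation, call a
block \emph{empty}, \emph{full}, or \emph{partial} according as it contains none,
all, or only some of the ordered pairs of its points, loops included. The
\emph{pattern} of the relation consists of its quotient, with a loop at each
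full block, and its set of partial blocks. For a pattern, let $a_i$ be the number
of partial blocks of color $i$. For $i\leq j$, let $m_{ij}$ be the number of
pairs of the quotient between $V_i$ and $V_j$, in either direction.

For a class $\cC$, let $c_i(w)$ be the generating polynomial of the circulants
on $\ZZ/q_i$ that lie in $\cC$ and are neither empty nor full.

\begin{lemma}[Pattern counting]\label{lem:patterns}
Let $\cC$ be a class of binary relations closed under induced substructures.
Suppose that there is a set of \emph{admissible} patterns, independent of $p$,
for which the following hold.
\begin{enumerate}[label=(\roman*)]
\item A $P$-invariant relation whose partial blocks lie in $\cC$ belongs to
$\cC$ exactly when its pattern is admissible.
\item Modulo $p$, the lowest nonzero term of $c_i(w)$ has degree $q_i$.
\end{enumerate}
Then the number of admissible patterns with given $(a_i)$ and $(m_{ij})$ can be
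computed in polynomial time from the counting problem for $\cC$.
\end{lemma}

\begin{proof}
Call this number $N(\mathbf a,\mathbf m)$. Proposition~\ref{prop:fixed} and (i)
give
\begin{equation}\label{eq:patterns}
Z_\cC(|X|;w)\equiv\sum_{\mathbf a,\mathbf m}N(\mathbf a,\mathbf m)
\prod_i c_i(w)^{a_i}\prod_{i\leq j}w^{m_{ij}q_iq_j}\pmod p.
\end{equation}
The oracle supplies the left-hand side. It also supplies $c_i(w)$ modulo $p$:
apply Proposition~\ref{prop:fixed} to $Z_\cC(q_i;w)$, and subtract the terms of
the empty and full relations if these lie in $\cC$.

By (ii), the product in \eqref{eq:patterns} has its lowest nonzero term in
degree $\sum_i a_iq_i+\sum_{i\leq j}m_{ij}q_iq_j$. These degrees are distinct by
(B2), so the products are linearly independent over $\mathbb F_p$. There are
polynomially many of them, each of polynomial degree. Solving the linear system
gives every $N(\mathbf a,\mathbf m)$ modulo $p$.
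\end{proof}

\subsection{Orienting the Layers}

The counters $m_{ij}$ ignore direction. Two extra points will restore it.

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
A $P$-invariant relation is transitive exactly when three conditions hold: each
block is transitive, the quotient is transitive on triples of distinct blocks,
and any two blocks related in both directions are full. It is reflexive exactly
when each block is. It is antisymmetric exactly when each block is and no two
blocks are related in both directions. Thus (i) holds for all three classes.
The only partial transitive circulant on $\ZZ/q_i$ with at most $q_i$ pairs is
equality. It lies in all three classes, so (ii) holds.

When every block is partial, the admissible patterns are precisely the strict
partial orders on $V$. Lemma~\ref{lem:patterns} therefore counts the partial
orders on $V$ with any prescribed numbers of comparable pairs between colors.

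Fix a refinement of the sorts $A,B,C$ of $\Lay$. Add two points $\alpha$ and
$\gamma$, each with a color of its own. Use the counters to require that:
\begin{itemize}
\item each of $A$, $B$, $C$ is an antichain;
\item $\alpha$ is comparable exactly with $\gamma$ and the points of $A$;
\item $\gamma$ is comparable exactly with $\alpha$ and the points of $C$.
\end{itemize}
Reversing an order preserves the counters, so half of these orders have
$\gamma<\alpha$. Consider such an order. For $a\in A$, the relation $\alpha<a$
would give $\gamma<a$, so $a<\alpha$. Similarly $\gamma<c$ for all $c\in C$. No
point of $B\cup C$ lies below a point of $A$, since it would lie below $\alpha$.
No point of $A\cup B$ lies above a point of $C$, since it would lie above
$\gamma$.

All comparabilities among $A,B,C$ therefore go from an earlier sort to a later
one, and transitivity is exactly the condition defining $\Lay$. Conversely,
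every structure of $\Lay$ extends to exactly one such order. Hence $\Lay$ is
accessible, and Theorem~\ref{thm:sorted} applies.
\end{proof}

\section{Forbidden Subgraphs}\label{sec:subgraphs}

A graph is \emph{$\cH$-free} if it has no subgraph, induced or not, isomorphic
to a member of $\cH$.

\begin{theorem}[Forbidden subgraphs]\label{thm:subgraphs}
Let $\cH$ be a fixed nonempty finite family of non-bipartite graphs. The
counting problem for the $\cH$-free graphs is $\PPone$-complete.
\end{theorem}

The theorem covers $K_r$-free graphs for each $r\geq3$, and graphs avoiding any
fixed odd cycle. Its proof is in Section~\ref{sec:proofsubgraphs}.

Lemma~\ref{lem:patterns} does not extend directly to this setting. The effect of
a partial block now depends on which small subgraphs it contains, and the oracle
does not separate these cases. We instead add a bounded number of very large
\emph{anchor} blocks. They are joined to the ordinary blocks so that a dense
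ordinary block would complete a member of $\cH$. Sparse ordinary blocks have too
few edges to disturb the counters. The anchors have internal edges of their own,
but each anchor is a single block, and a finite-difference identity removes
those edges.

\section{Four Sentences with a Repeated Relation Symbol}\label{sec:sentences}

\begin{theorem}[Weighted model counting]\label{thm:sentences}
For each of $\varphi_{\mathrm{trans}}$, $\varphi_{\mathrm{tri}}$,
$\varphi_{\mathrm{hom}}$ and $\varphi_{\mathrm{ext}}$, the counting problem for
the class of models is $\PPone$-complete. Consequently, symmetric weighted model
counting is $\PPone$-hard for each sentence. This holds even if all false atoms
have weight $1$ and the other weights are integers between $0$ and $n^2$.
\end{theorem}

The last assertion follows from the first by interpolation, since the polynomial
has degree at most $n^2$ in each variable. Transitivity is covered by
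Theorem~\ref{thm:orders}. The untyped triangle is another application of
Lemma~\ref{lem:patterns}. In the other two sentences the variable $y$ is never
compared with the remaining variables, so we may rotate its blocks separately.
The details are in Section~\ref{sec:proofsentences}.

\section{Discussion}\label{sec:discussion}

The hardness comes from structures that asymptotic enumeration discards.
Bipartite graphs can be counted by vertices and edges in polynomial time, and
almost all triangle-free graphs are bipartite. Our reduction ignores the leading
digits of the count and reads only its residues modulo small primes. It gives no
obstruction to approximate counting.

It also gives no result for a fixed rational weight. If $w$ is rational and $p$
does not divide its denominator, then $w^{q_iq_j}\equiv w\pmod p$, and all the
counters merge. In particular, the complexity of the number of topologies on $n$
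points remains open. So does the complexity of the unweighted model counts of
the four sentences.

Theorem~\ref{thm:subgraphs} needs non-bipartite graphs, because a complete
connection between two large blocks contains every small bipartite graph. Some
restriction is necessary: excluding a star bounds the degrees, and graphs of
bounded degree can be counted by edges in polynomial time \citep{kuzelka2021}.
We do not know the complexity of counting $C_4$-free graphs by vertices and
edges.

\section{Related Work}\label{sec:related}

The closest hardness results are those of \citet{beame2015} and
\citet{kuzelka2026}, discussed in the introduction. \citet{toth2026} use a
counting tiling problem in their study of model counting over ordered domains.
\citet{chen2026} prove that counting tilings of a square by a fixed set of
polyominoes is $\#\mathrm{EXP}$-complete when the side is given in binary.
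\citet{garrabrant2015} construct a finite set of permutation patterns whose
avoiders cannot be counted in polynomial time unless
$\mathrm{EXP}=\oplus\mathrm{EXP}$. In these constructions the sentence, tiles,
or patterns are designed to simulate a machine. Our classes are fixed in
advance, and the machine enters only through the queried values of $n$ and $m$.

On the tractable side, weighted counting is polynomial for two-variable logic
with counting quantifiers \citep{kuzelka2021}. It stays polynomial when one
relation is required to be a linear order \citep{toth2023} or to be acyclic
\citep{malhotra2025}. Theorem~\ref{thm:orders} shows that a partial order axiom
is already hard with no further sentence. Exact counting for classes of bounded
treewidth is treated by \citet{zou2026}.

Several ingredients are classical or borrowed. Congruences for labeled counts
appear in the work of \citet{borevich1984} on finite topologies and in the
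periodicity theorem of \citet{blatter1984}. Reduction by automorphisms of prime
order is a standard tool in modular counting \citep{faben2015}.
\citet{doring2024} use fixed points of $p$-groups, including lexicographic
products of circulants, to prove parameterized hardness for counting induced
subgraphs. Our use of such fixed points is to store a table of counters in the
digits of one parameter, and to recover it over the integers.

The signed sum in Lemma~\ref{lem:closure}(d) is the Skolemization device of
\citet{vandenbroeck2014}. Combining it with a cardinality constraint to obtain a
function follows \citet{kuzelka2021}. The tableau in
Section~\ref{sec:proofsorted} is the usual encoding of a computation by tiles,
and the removal of extra components follows \citet{kuzelka2026}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the Sorted Hardness Theorem}\label{sec:proofsorted}

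For $\ell\geq4$, applying operations (d) and (e) of Lemma~\ref{lem:closure} to
one relation of $\Cyc_\ell$ gives $\Cyc_{\ell-1}$. Operation (c) turns $\Cyc_3$
into $\Lay$. We may therefore assume that $\Lay$ is accessible.

\subsubsection{Commuting Permutations}

Fix a finite set $\Sigma$ of \emph{tiles} and relations
$\rho_{\mathrm h},\rho_{\mathrm v}\subseteq\Sigma^2$. A \emph{tiled set} is a
finite set with two commuting permutations $h,v$ and a map $\chi$ to $\Sigma$
such that, at every point $x$,
\[
(\chi(x),\chi(hx))\in\rho_{\mathrm h},\qquad
(\chi(x),\chi(vx))\in\rho_{\mathrm v}.
\]
For $\nu\in\mathbb N^\Sigma$, fix a set and a map $\chi$ that takes each value
$\sigma$ exactly $\nu_\sigma$ times. Let $\tau(\nu)$ be the number of pairs
$(h,v)$ that make it a tiled set. Write $\nu!=\prod_\sigma\nu_\sigma!$.

\begin{lemma}\label{lem:commuting}
The number $\tau(\nu)$ can be computed with the oracle in time polynomial in
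$\sum_\sigma\nu_\sigma$.
\end{lemma}

\begin{proof}
Split the sorts of $\Lay$ into sixteen sorts $X_{ij}$, indexed by the vertices
of the torus grid $(\ZZ/4)^2$. The sort $X_{ij}$ is part of $A$, $B$, or $C$
according as zero, one, or two of $i,j$ are odd. Require a bijection along each
edge of the grid, and make all other parts of $R$ and $S$ empty. Require $T$ to
be a bijection between each $A$-sort and each $C$-sort. The resulting class is
accessible by Lemma~\ref{lem:closure}.

Each pair of an $A$-sort and a $C$-sort is the diagonal of exactly one unit
square, and each unit square has one such diagonal. The condition defining
$\Lay$ says that both paths along the sides of the square equal the bijection on
the diagonal. So a structure is the same thing as a system of bijections along
the grid edges that commutes around every unit square.

Refine every sort by $\Sigma$, with color sizes $\nu$. On the edges from $(3,j)$
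to $(0,j)$ allow only color pairs in $\rho_{\mathrm h}$. On the edges from
$(i,3)$ to $(i,0)$ allow only color pairs in $\rho_{\mathrm v}$. On the other
edges, which form a planar $4\times4$ grid, allow only equal colors. We count
these structures by setting the variables of forbidden pairs to $0$ and all
other variables to $1$.

The bijections along a spanning tree of the planar grid can be chosen in
$(\nu!)^{15}$ ways. Use them to identify all sorts with $X_{00}$. The nine
squares of the planar grid force its remaining bijections to be the identity.
Three further squares force the four maps $X_{3j}\to X_{0j}$ to be one
permutation $h$. Another three force the four maps $X_{i3}\to X_{i0}$ to be one
permutation $v$. The last square says that $hv=vh$. The count is therefore
$(\nu!)^{15}\tau(\nu)$.
\end{proof}

\subsubsection{The Tiles}

Take the machine $M$ of Proposition~\ref{prop:machine}. We may assume that its
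head starts on the first cell and never moves left of that cell. Let $\theta(n)\geq1$
be a polynomial bound on its running time, and let $M$ accept by halting in a
distinguished state. For this state and each tape symbol, add one idle rule that
changes nothing. Then $\acc(n)$ is the number of runs of $\theta(n)+1$ rules whose
last rule is idle.

A \emph{letter} has a row flag, a column flag, and a content. Each flag is on or
off. If the column flag is on, the content is a \emph{wall}. Otherwise it is a
tape symbol or a rule of $M$. A rule marks the position of the head and
specifies the state, the scanned symbol, and the transition taken. A letter with
both flags on is an \emph{origin}.

Consider an assignment of letters to a set with commuting permutations $h,v$.
We think of $h$ as moving right and $v$ as advancing time. Impose the following
conditions at each point $x$.
\begin{enumerate}[label=(T\arabic*)]
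\item The points $x$ and $hx$ have the same row flag. The points $x$ and $vx$
have the same column flag.
\item Suppose that $x$ has its row flag on and is not a wall. If $h^{-1}x$ is a
wall, then $x$ holds a rule for the initial state and the symbol $1$. Otherwise
$x$ holds $1$ or the blank, and it holds the blank if $h^{-1}x$ does.
\item Suppose that $vx$ has its row flag off and $x$ is not a wall. Let $\gamma$
be the symbol at $x$, or the symbol written if $x$ holds a rule. If a rule at
$h^{-1}x$, $x$, or $hx$ sends the head to $x$ in state $q$, then $vx$ holds a
rule for $q$ and $\gamma$. If there is no such rule, then $vx$ holds $\gamma$.
\item If $vx$ has its row flag on and $x$ holds a rule, then that rule is idle.
\end{enumerate}
These conditions concern only the window of points $h^iv^jx$ with
$i\in\{-1,0,1\}$ and $j\in\{0,1\}$. Let $\Sigma$ be the set of permitted
windows. Let $\rho_{\mathrm h}$ and $\rho_{\mathrm v}$ say that two windows agree
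on their overlap after a horizontal or vertical shift. Reading the letter at
position $(0,0)$ of each window is then a bijection from tiled sets to letter
assignments satisfying (T1)--(T4).

Call a tiled set \emph{connected} if it is nonempty and $h,v$ generate a
transitive group.

\begin{lemma}\label{lem:tableau}
Let $n\geq1$, $a=n+\theta(n)+2$ and $b=\theta(n)+1$. Consider the connected tiled
sets with exactly one origin, $a$ row-flagged points, $b$ column-flagged points,
and $n-1$ row-flagged points holding the symbol $1$. They have $ab$ points and no
nontrivial automorphisms, and they form $\acc(n)$ isomorphism classes.
\end{lemma}

\begin{proof}
Let $o$ be the origin. An automorphism fixes $o$ and commutes with $h$ and $v$,
so it is the identity.

If $h^iv^jo=o$, then by (T1) the point $h^io=v^{-j}o$ has both flags on and thus
equals $o$. The stabilizer of $o$ in $\ZZ^2$ is therefore of the form
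$a'\ZZ\times b'\ZZ$, and the set is an $a'\times b'$ torus. Every flagged row
meets the column of $o$ in an origin, so only the row of $o$ is flagged. The same
holds for columns. Hence $a'=a$ and $b'=b$.

By (T2), the flagged row is the initial configuration on input $1^n$, together
with a choice of first rule. By (T3) and induction, each of the next $\theta(n)$
rows is the successor configuration together with a choice of next rule. The
value of $a$ ensures that the head never reaches the wall. By (T4), the last rule
is idle. Conversely, every such run fills the torus in exactly one way.
\end{proof}

\subsubsection{Removing the Other Components}

Introduce a variable $x_\sigma$ for each tile, and let
\[
F(\mathbf x)=\sum_{\nu}\tau(\nu)\frac{\mathbf x^\nu}{\nu!},\qquad\tau(0)=1.
\]
This is the exponential generating function of labeled tiled sets. A tiled set
is an unordered collection of connected ones, so $\log F$ is the corresponding
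series for connected tiled sets. An isomorphism class without nontrivial
automorphisms contributes exactly $\mathbf x^\nu$ to $\log F$.

The four statistics in Lemma~\ref{lem:tableau} are determined by $\nu$. Hence
$\acc(n)$ is the sum of the coefficients $[\mathbf x^\nu]\log F$ over the vectors
$\nu$ of total size $ab$ that have the prescribed statistics.
Lemma~\ref{lem:commuting} gives $F$ up to total degree $ab$. The number of
variables is fixed, so the truncated logarithm can be computed in polynomial
time. This proves Theorem~\ref{thm:sorted}.\qed

\subsection{Proof of the Forbidden Subgraph Theorem}\label{sec:proofsubgraphs}

Let $t$ be the largest number of vertices of a member of $\cH$, and let $k\geq3$
be the smallest chromatic number of a member. We write $F\to G$ if there is a
homomorphism from $F$ to $G$. We show that $\Cyc_\ell$ is accessible for a
suitable $\ell$.

\subsubsection{The Template}

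Let $\cF$ consist of the graphs $H-U$, where $H\in\cH$ and $U$ induces a subgraph
of chromatic number at most $k-3$. The set $U$ may be empty. No member of $\cF$
is bipartite. A member of $\cH$ maps to the join of $K_{k-3}$ and a graph $G$
exactly when a member of $\cF$ maps to $G$.

Choose $F_0\in\cF$ minimal in the homomorphism preorder. Thus $F\in\cF$ and
$F\to F_0$ imply $F_0\to F$. Let $J$ be a subgraph of $F_0$ with as few vertices
as possible such that $F_0\to J$; this is the core of $F_0$. Every endomorphism
of $J$ is a bijection on vertices, and hence an automorphism. The graph $J$ is
not bipartite. It has minimum degree at least two, since otherwise a vertex of
degree at most one, or an isolated edge, could be folded into the rest. Let
$u_1\dots u_\ell$ be a shortest cycle of $J$. It has no chords.

Let $S$ be any structure in the vocabulary of $\Cyc_\ell$. Build a graph
$G_0(S)$ from $J$ as follows. Replace each $u_j$ by the independent set $U_j$.
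Between $U_j$ and $U_{j+1}$ put the relation of $S$, and turn every other edge of
$J$ into a complete connection. Then add, for each $j$, a vertex $\alpha_j$ whose
neighborhood is $U_j$. Let $G(S)$ be the join of $G_0(S)$ and $K_{k-3}$.

The vertices of $G(S)$ outside the sorts are its \emph{anchors}. Their number
$g$, their mutual adjacencies, and the sorts to which each is joined depend only
on $\cH$. Every sort is completely joined to a clique of $k-2$ anchors, namely
$\alpha_j$ and the vertices of $K_{k-3}$.

\begin{lemma}\label{lem:template}
Some member of $\cH$ maps to $G(S)$ if and only if $S$ has a closed tuple.
\end{lemma}

\begin{proof}
A closed tuple gives a copy of $J$ in $G_0(S)$. Then $F_0\to G_0(S)$, so a member
of $\cH$ maps to $G(S)$.

Conversely, suppose that $F\to G_0(S)$ for some $F\in\cF$. Define a homomorphism
$\phi\colon G_0(S)\to J$ by sending $U_j$ to $u_j$, sending $\alpha_j$ to
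$u_{j+1}$, and fixing the other vertices. Then $F\to J\to F_0$, and minimality
gives $F_0\to F$. So there is a homomorphism $\psi\colon J\to G_0(S)$, and
$\phi\psi$ is an automorphism of $J$.

If $\psi(x)=\alpha_j$, then $\phi\psi$ sends all neighbors of $x$ to $u_j$. This
is impossible, because $x$ has at least two neighbors. Hence $\psi$ maps
$x_j=(\phi\psi)^{-1}(u_j)$ into $U_j$ for each $j$. The vertices
$x_1,\dots,x_\ell$ form a cycle of $J$, so their images form a closed tuple.
\end{proof}

\subsubsection{Anchor Blocks}

Let $X$ and $P$ be as in Section~\ref{sec:blocks}, with $p>t$. Fix $s$ with
$2^s\geq t$. For $j=1,\dots,g$ in turn, define
\[
W_j=X\cup Y_1\cup\dots\cup Y_{j-1},\qquad Y_j=(\ZZ/Q_j)^s\times\ZZ/p,
\]
where $Q_j$ is the least power of $p$ exceeding $|W_j|^2$ and the sets are taken
to be disjoint. Since $g$ and $s$ are constants, all these sets have size
polynomial in $n$ and $p$.

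Call a graph on $X\cup Y_1\cup\dots\cup Y_g$ \emph{clean} if it is $P$-invariant
and, for each $j$, all vertices of $Y_j$ have the same neighborhood. In
particular, each $Y_j$ is independent. Let $N_j$ be the set of neighbors of $Y_j$
in $W_j$. It is a union of blocks and earlier sets $Y_i$, so $p$ divides $|N_j|$.

\begin{lemma}[Removing edges inside anchors]\label{lem:anchors}
With an oracle for the counting problem of the $\cH$-free graphs, one can compute
modulo $p$, in time polynomial in $n$ and $p$, the polynomial
\begin{equation}\label{eq:clean}
\sum_{G\text{ clean and }\cH\text{-free}}
w^{|G[X]|}\prod_{j=1}^g z_j^{|N_j|/p}.
\end{equation}
\end{lemma}

\begin{proof}
Write the points of $Y_j$ as $(y_s,\dots,y_1,y_0)$, with $y_0\in\ZZ/p$. Let $P_j$
be the group of permutations that add to each coordinate $y_l$ an amount
depending only on $y_s,\dots,y_{l+1}$. This iterated wreath product is a
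transitive $p$-group.

A $P_j$-invariant graph on $Y_j$ is specified by sets
$D_{j,s},\dots,D_{j,0}$ of nonzero residues, each closed under negation. Two
points are adjacent when, at the highest level $l$ where they differ, their
difference lies in $D_{j,l}$. This is a lexicographic product of circulants, and
it is regular of degree
\[
|D_{j,0}|+\sum_{l=1}^{s}pQ_j^{\,l-1}|D_{j,l}|.
\]

Apply Proposition~\ref{prop:fixed} to the group
$P\times P_1\times\dots\times P_g$. In an invariant graph, all vertices of $Y_j$
have the same neighbors outside $Y_j$, so $N_j$ is still defined. Put
\[
d_{j,1}=\frac{|N_j|}{p}+\frac{|D_{j,1}|}{2},\qquad
d_{j,l}=\frac{|D_{j,l}|}{2}\quad(l\neq1).
\]
These are integers because $p$ is odd, and
\[
|G[W_j\cup Y_j]|=|G[W_j]|+|Y_j|
\Bigl(d_{j,0}+\sum_{l=1}^{s}pQ_j^{\,l-1}d_{j,l}\Bigr).
\]
We have $|G[W_j]|<|Y_j|$, $d_{j,0}<p$, and $d_{j,l}<Q_j$ for $l\geq1$. The total
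number of edges therefore determines $|G[X]|$ and every $d_{j,l}$. So the oracle
gives, modulo $p$, the number of invariant $\cH$-free graphs with any prescribed
values of these statistics.

For $\mathbf a\in\{0,\dots,s\}^g$, let $\Phi_{\mathbf a}$ be the sum of
\[
w^{|G[X]|}\prod_j z_j^{\,|N_j|/p+\sum_l|D_{j,l}|/2}
\]
over the invariant $\cH$-free graphs in which $D_{j,l}$ is empty unless
$1\leq l\leq a_j$. If every $a_j\geq1$, then both this restriction and the weight
are determined by the statistics above. In that case we know $\Phi_{\mathbf a}$
modulo $p$. The polynomial \eqref{eq:clean} is $\Phi_{\mathbf 0}$.

Fix $j$. Since $D_{j,0}$ is empty, $G[Y_j]$ is obtained from the lexicographic
product of the other $s$ circulants by replacing each vertex with $p>t$ twins. A
graph with at most $t$ vertices is therefore a subgraph of $G[Y_j]$ exactly when
it has a homomorphism to that product. Deleting an edgeless factor from a
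lexicographic product gives a homomorphically equivalent graph. Moreover, the
vertices of $Y_j$ have the same neighbors outside $Y_j$. It follows that
$\cH$-freeness depends on the sequence of nonempty sets among
$D_{j,s},\dots,D_{j,1}$, but not on the levels that they occupy. The same is true
of the weight.

With the other coordinates of $\mathbf a$ fixed, we thus have
\[
\Phi_{\mathbf a}=\sum_{b=0}^{s}\binom{a_j}{b}\Psi_b,
\]
where $\Psi_b$ is the contribution of the graphs whose nonempty levels in $Y_j$
are exactly $1,\dots,b$. If all $s$ levels are nonempty, then $G[Y_j]$ contains
$K_{2^s}$, and hence a member of $\cH$. So $\Psi_s=0$, and $\Phi_{\mathbf a}$ is a
polynomial of degree less than $s$ in $a_j$. Its $s$-th finite difference
vanishes. Applying this in each coordinate gives the identity over the integers
\[
\Phi_{\mathbf 0}=\sum_{\mathbf a\in\{1,\dots,s\}^g}
\Bigl(\prod_{j=1}^{g}(-1)^{a_j-1}\binom{s}{a_j}\Bigr)\Phi_{\mathbf a}.
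\]
The right-hand side is known modulo $p$.
\end{proof}

\subsubsection{Completing the Reduction}

We use the theorem of \citet{kst1954}: there is a constant $\kappa$, depending
only on $t$, such that a graph on $q$ vertices with no $K_{t,t}$ subgraph has at
most $\kappa q^{2-1/t}$ edges.

Fix a refinement of $\Cyc_\ell$ with $r$ colors. Take $L=t(2\cdot3^r+1)$ and a
prime $p>\max(n^2,t,\kappa n)$. Let $Y_1,\dots,Y_g$ stand for the anchors of the
template.

The numbers $q_i$ and $|Y_j|$ are distinct powers of $p$. So $|N_j|$ determines
how many blocks of each color, and which earlier anchors, belong to $N_j$. In the
template, an anchor is adjacent to all or none of each color. One choice of the
exponents of $z_1,\dots,z_g$ in \eqref{eq:clean} therefore selects exactly the
graphs whose anchors are attached as in the template. Extract this coefficient.

In each remaining graph, every block is completely joined to $k-2$ anchor sets
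that are completely joined to one another. If a block contained $K_{t,t}$, the
graph would contain the complete $k$-partite graph with parts of size $t$, and
hence a member of $\cH$. The total number $I$ of edges inside blocks thus
satisfies
\[
I\leq\kappa n\,q_r^{2-1/t}\leq\kappa n\,p^{2L+2\cdot3^r-L/t}
=\kappa n\,p^{2L-1}<p^{2L}.
\]
Now
\[
|G[X]|=I+\sum_{i\leq j}m_{ij}q_iq_j,
\]
where $m_{ij}$ counts the edges of the quotient between $V_i$ and $V_j$. Every
$q_iq_j$ is divisible by $p^{2L}$. Hence the exponent of $w$ determines $I$ and,
by (B2), all $m_{ij}$.

Keep the terms with $I=0$ in which $m_{ij}=0$ unless the colors $i,j$ belong to
consecutive sorts. They count the structures $S$ for which the graph obtained
from $G(S)$, by replacing each vertex with its block or anchor set, is
$\cH$-free. All these sets have at least $t$ vertices. The condition therefore
says that no member of $\cH$ maps to $G(S)$. By Lemma~\ref{lem:template}, this
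means that $S\in\Cyc_\ell$.

We have computed $Z_{\Cyc_\ell}(\mathbf n;\mathbf y)$ modulo $p$. Thus
$\Cyc_\ell$ is accessible, and Theorem~\ref{thm:subgraphs} follows from
Theorem~\ref{thm:sorted}.\qed

\subsection{Proof of the Weighted Model Counting Theorem}\label{sec:proofsentences}

In each of the three remaining cases we show that $\Cyc_3$ is accessible. Its
sorts are written $A,B,C$, and a refinement is fixed throughout. Every auxiliary
point has a color of its own. The counters let us prescribe the number of pairs
between two colors, with both directions counted together. In particular, we can
require no pairs, or all pairs in both directions.

\subsubsection{The Untyped Triangle}

There are $\binom{n^2}{m}$ relations of size $m$ on $[n]$. So it suffices to
consider the class $\cC$ of relations that falsify $\varphi_{\mathrm{tri}}$.
These are the digraphs with no closed walk of length three.

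In a $P$-invariant relation, such a walk meets one, two, or three blocks. Walks
meeting three blocks depend only on the quotient. A walk meeting two blocks
exists exactly when some nonempty block is related in both directions to another
block. Thus condition (i) of Lemma~\ref{lem:patterns} holds.

The circulants on $\ZZ/q_i$ with $q_i$ pairs are the translations
$x\mapsto x+d$. Since $p>3$, such a circulant lies in $\cC$ exactly when
$d\neq0$. The lowest term of $c_i(w)$ is therefore
$(q_i-1)w^{q_i}\equiv-w^{q_i}$, which gives (ii). Taking all $a_i=0$, we can
count the members of $\cC$ on a colored set with prescribed counters.

Allow no arcs inside $A$, $B$, or $C$. For each pair $(U,U')$ among $(A,B)$,
$(B,C)$, $(C,A)$, add two new points $\alpha,\beta$. Join $\alpha$ to all of $U$
in both directions, and $\beta$ to all of $U'$ in both directions. Require one
arc between $\alpha$ and $\beta$, exactly $|U'|$ arcs between $\alpha$ and $U'$,
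and no other arcs at the new points.

Suppose that the single arc is $\alpha\to\beta$. For $y\in U'$, an arc
$y\to\alpha$ would close a triangle with $\beta$. Hence $\alpha\to y$ for all
$y\in U'$. An arc $y\to x$ with $x\in U$ would then close a triangle with
$\alpha$. So all arcs between $U$ and $U'$ point toward $U'$. Conversely, with
these directions no directed triangle passes through $\alpha$ or $\beta$. If the
single arc is $\beta\to\alpha$, all directions are reversed.

There are eight choices for the three single arcs. Two of them orient $A,B,C$
cyclically, and each of these contributes $Z_{\Cyc_3}(\mathbf n;\mathbf y)$. The
other six leave the arcs between the sorts unconstrained. The total is
\[
2\,Z_{\Cyc_3}(\mathbf n;\mathbf y)+6\prod(1+y_{ij})^{n_in_j},
\]
with the product over pairs of colors in different sorts. Hence $\Cyc_3$ is
accessible.

\subsubsection{Homophily}

Let $P\times P$ act on the models on $X$. The first factor acts on both arguments
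of $S$ and on the first argument of $R$. The second factor acts on the second
argument of $R$. This action preserves $\varphi_{\mathrm{hom}}$.

In a fixed model, $R$ is constant on every product of two blocks, including the
product of a block with itself. Points in the same block therefore have identical
$R$-rows. The circulant of $S$ inside a block of size $q$ is thus unconstrained.
If $w$ is the variable of $S$, this circulant contributes the factor
\[
(1+w^{q})^{q}\equiv1+w^{q^2}\pmod p.
\]
That is also the contribution of an optional $S$-loop in the quotient, and such
loops are unconstrained as well.

Modulo $p$, the oracle therefore counts the models on $V$, with each pair between
colors $i$ and $j$ counted $q_iq_j$ times. By (B2), we can prescribe the counters
of $R$ and $S$ separately.

Add two points $\omega$ and $\eta$. Let $S$ contain all pairs between $\omega$
and $C$ in both directions, and otherwise only pairs between $A$ and $B$. Let $R$
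contain all pairs between $\eta$ and $B$ in both directions, and otherwise only
pairs between $A\cup B$ and $C$.

For $c\in C$, the atoms $R(c,y)$ and $S(c,\omega)$ would imply $R(\omega,y)$,
which is false. So $R$ has no pair starting in $C$. For $a\in A$ and $b\in B$,
the atoms $R(b,\eta)$ and $S(b,a)$ would imply $R(a,\eta)$, which is false. So
$S$ has no pair from $B$ to $A$. The only instances of $\varphi_{\mathrm{hom}}$
that remain to be checked are
\[
R(a,c)\wedge S(a,b)\Rightarrow R(b,c)\qquad(a\in A,\ b\in B,\ c\in C).
\]
Complementing the relation between $B$ and $C$ gives $\Cyc_3$.

\subsubsection{The Extension Axiom}

View $E$ as a matrix, and let $P\times P$ act on its rows and columns separately.
This action preserves $\varphi_{\mathrm{ext}}$. A fixed matrix is constant on
every product of two blocks. Blocks have at least three points. The matrix is
therefore a model exactly when any three rows of its quotient, not necessarily
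distinct, have a $1$ in a common column. By (B2), we can count the matrices on a
colored set that have this property, with prescribed counters.

Take a fourth refined sort $D$ and three points $\omega_A,\omega_B,\omega_C$.
Allow no pairs inside $A\cup B\cup C$ and none inside $D$. Join $\omega_A$ in
both directions to every point outside $A$, itself included, and to no point of
$A$. Treat $\omega_B$ and $\omega_C$ in the same way.

The column $\omega_A$ serves every triple of rows that misses $A$, and similarly
for $B$ and $C$. A triple in $A\times B\times C$ can be served only by a column
in $D$. The entries with row in $D$ and column in $A\cup B\cup C$ are thus
unconstrained. They contribute a known product of factors
$(1+y_{ij})^{n_in_j}$, which we divide out. This shows that the following sorted
class is accessible: $D$ has a relation to each of $A,B,C$, and every triple in
$A\times B\times C$ has a common neighbor in $D$.

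Now apply Lemma~\ref{lem:closure}. Split $D$ into $D_A,D_B,D_C$. Make the
relations on $(C,D_A)$, $(A,D_B)$ and $(B,D_C)$ complete. Make the relations on
$(A,D_A)$, $(B,D_B)$ and $(C,D_C)$ bijections, and identify sorts along them. One
relation remains between each two of $A,B,C$. A triple has a common neighbor
exactly when at least one of its three pairs is related. Complementing all three
relations gives $\Cyc_3$.

In all three cases, Theorem~\ref{thm:sorted} completes the proof of
Theorem~\ref{thm:sentences}.\qed

\end{document}
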